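# Accuracy Thresholds for Single-Copy Learning of Fermionic Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced density matrices (RDMs) are a principal output of fermionic quantum simulation, and their measurement cost is thought to grow rapidly with their order $k$. For an $N$-mode $\eta$-particle state, the best known single-copy protocol estimates all $k$-RDM entries to error $\varepsilon$ from $O_k(\eta^k\log N/\varepsilon^2)$ copies, and the power $\eta^k$ is necessary for sufficiently small $\varepsilon$. Whether this power must keep growing with $k$ at a given accuracy has been unknown. Here we show that it does not. For fixed $k$ and $\varepsilon<1/2$, the optimal adaptive single-copy cost is $\Theta(\eta^j\log\eta)$ with $j=\min\{k,\lfloor\log_4(1/\varepsilon)\rfloor\}$, with only the logarithm undetermined at the points $\varepsilon=4^{-j}$. We further show that the RDMs of *all* orders can be learned together from $O(\varepsilon^{-9}\eta^{4+\log_2(1/\varepsilon)})$ copies, where the previous bound is exponential in $\eta$. At high accuracy, we close the logarithmic gap for each fixed $k$ and, for dilute systems, determine the dependence on $k$ up to a factor $O(\sqrt k)$.

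## I. Introduction

Energies, forces and order parameters of a fermionic system are read off from its $k$-body reduced density matrices. The number of state preparations needed to estimate these matrices is therefore a basic cost of quantum simulation, especially on devices that measure one copy at a time.

Measurement schedules [2] and Gaussian-unitary shadows [3,4] estimate all $k$-RDM entries from $O_k(N^k\log N/\varepsilon^2)$ copies. Low [5] introduced orbital-rotation shadows for states of fixed particle number $\eta$. Koizumi, Wada, Takama and Yoshioka [1] proved that their entrywise variance is at most $(k+1)\eta^k/k!$, so that $O_k(\eta^k\log N/\varepsilon^2)$ copies suffice. They also proved a lower bound $\Omega_k(\eta^k/\varepsilon^2)$ for $\varepsilon\le4^{-k}/8$. They left the dependence on $k$ as their main open problem and proposed the scaling $\Theta(k\binom\eta k/\varepsilon^2)$.

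Related work bounds shadow variances for Slater overlaps and other fermionic observables [6,7], and characterizes high-precision estimation through Fisher information [8]. Joint measurements on two copies avoid the polynomial cost [9,10], but they need quantum memory. For single copies, the following question remains.

> *At a given accuracy, must the cost of learning fermionic correlations keep growing with their order?*

We make three contributions, compared with Ref. [1] in Table I.

First, we find the optimal exponent of $\eta$ for every order and every accuracy. It stops growing at $\lfloor\log_4(1/\varepsilon)\rfloor$. In particular, the power $\eta^k$ is optimal if and only if $\varepsilon\le4^{-k}$.

Second, we learn the RDMs of all orders at once with a number of copies that is polynomial in $\eta$ at every fixed accuracy.

Third, we tighten both bounds of Ref. [1] at high accuracy, in the logarithmic factor and in the dependence on $k$.

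**Table I.** Single-copy costs. The precise hypotheses are in Theorems 1–3.

| Regime | Ref. [1] | This work |
|---|---|---|
| Fixed $k$, $\varepsilon$ | $O(\eta^k\log N)$ | $\Theta(\eta^j\log\eta)$ for $\varepsilon\ne4^{-j}$ |
| All orders | exponential in $\eta$ | $O(\varepsilon^{-9}\eta^{4+\log_2(1/\varepsilon)})$ |
| Fixed $k$, small $\varepsilon$ | $\Omega_k(\eta^k/\varepsilon^2)$ and $O_k(\eta^k\log N/\varepsilon^2)$ | $\Theta_k(\eta^k\varepsilon^{-2}\log\min\{N,\eta/\varepsilon\})$ |
| Optimal variance | at most $(k+1)\eta^k/k!$ | between $c\binom\eta k/\sqrt k$ and $4\binom\eta k$ |

## II. $k$-RDM learning problem

For $k$-element sets $p,q\subseteq[N]$, write $a_p^\dagger=a_{p_1}^\dagger\cdots a_{p_k}^\dagger$ with increasing indices, and $a_q=(a_q^\dagger)^\dagger$. The $k$-RDM $D^{(k)}$ of an $\eta$-particle state $\rho$ has entries
$$D^p_q=\operatorname{tr}[\rho\,a_p^\dagger a_q].$$
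A protocol measures copies of $\rho$ one at a time. Each measurement is an arbitrary POVM and may depend on earlier outcomes, as in Ref. [1].

Let $T_k=T_k(N,\eta,\varepsilon)$ be the least number of copies with which, for every $\rho$, all entries can be estimated simultaneously to additive error $\varepsilon$ with probability at least $2/3$. Let $T_{\rm all}$ be the same quantity for all orders $1\le k\le\eta$ together. We assume $0<\varepsilon<1/2$, since otherwise no copies are needed. Throughout, $c$ and $C$ are positive universal constants.

## III. Main Results

We begin with the protocol for fixed $k$ and $\varepsilon$.

**Step 1:** Measure the occupation numbers of $O(\log\eta)$ copies. Keep the set $A$ of $O(\eta)$ modes that are often occupied.

**Step 2:** Measure the occupation numbers of $O(\log\eta)$ further copies. From their statistics, build a bounded-degree graph $G$ on $A$.

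**Step 3:** For each remaining copy, choose a random subset of $A$ and treat each of its connected components in $G$ as one composite mode. Pair the components of odd size at random, and measure the resulting Majorana monomials.

The protocol rests on a simple observation. An off-diagonal entry connects two complementary occupation patterns, so it is bounded by the geometric mean of their probabilities. If the modes involved split into $b$ independent blocks, this mean is at most $2^{-b}$. Only entries with $b\le\log_2(1/\varepsilon)$ need to be measured, and these behave like entries of order at most $b/2$ in the composite modes. The main technical step shows that one bounded-degree graph identifies the blocks of *every* entry, for an arbitrary state (Secs. S2 and S5).

**Theorem 1 (Optimal cost at fixed accuracy).** *Fix $k$ and $\varepsilon$, and let $j=\min\{k,\lfloor\log_4(1/\varepsilon)\rfloor\}$. If $\varepsilon\neq4^{-j}$, then for all sufficiently large $\eta$ and all $N\ge2\eta$,*
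$$T_k=\Theta_{k,\varepsilon}(\eta^j\log\eta).$$
*If $\varepsilon=4^{-j}$, the same upper bound holds and $T_k=\Omega_k(\eta^j)$.*

Discarding off-diagonal elements on the basis of measured diagonals is the idea of threshold tomography [11]. There the saving depends on the sparsity of the state, whereas Theorem 1 holds for all states.

The constants in Theorem 1 grow with $k$. Our second result removes this dependence. We prove a moment inequality showing that only $\eta^{\log_2(1/\varepsilon)+O(1)}\operatorname{poly}(1/\varepsilon)$ patterns of particle transfer, of any length, can carry an entry larger than $\varepsilon$. A list containing them can be learned from occupation measurements (Sec. S3).

**Theorem 2 (All orders simultaneously).** *For all $N\ge\eta\ge1$,*
$$T_{\rm all}\le C\,\varepsilon^{-9}\,\eta^{\,4+\log_2(1/\varepsilon)}.$$

By Theorem 1, the exponent of $\eta$ cannot be less than $\lfloor\frac12\log_2(1/\varepsilon)\rfloor$.

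Our third result concerns high accuracy. Its upper bound is a short consequence of a second-moment computation in Ref. [1] (Sec. S4). Its lower bound uses a Hilbert–Schmidt estimate for $D^{(k)}$ that is within a factor $\sqrt{8k}$ of optimal for every $k$ (Sec. S5).

**Theorem 3 (High accuracy).** *Let $\eta\ge\max\{2k,32\}$ and $N\ge2\eta$, and set $\Lambda=\ln\min\{\binom Nk,\binom\eta k/\varepsilon\}$.*

*(a) The orbital-rotation estimator has entrywise variance at most $4\binom\eta k$, and $T_k\le C\binom\eta k\Lambda/\varepsilon^2$.*

*(b) If $\varepsilon\le4^{-k}/2$ and $\eta$ is sufficiently large in terms of $k$, then*
$$T_k=\Theta_k\!\left(\frac{\eta^k}{\varepsilon^2}\log\min\{N,\eta/\varepsilon\}\right).$$

*(c) If $N\ge2k\eta$ and $\varepsilon\le\frac18\binom{2k\eta}k^{-2}$, then*
$$T_k\ge\frac c{\sqrt k}\binom\eta k\frac\Lambda{\varepsilon^2}.$$
*With $\Lambda$ replaced by $1$, this bound holds whenever $N\ge2k\eta$ and $\varepsilon\le(2ek)^{-k}/512$.*

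## IV. Applications

We record three consequences.

First, higher orders add nothing to the exponent at moderate accuracy. At $\varepsilon=0.1$, every fixed order costs $\Theta(\eta\log\eta)$, the same as the 1-RDM. At $\varepsilon=0.01$, every fixed order $k\ge3$ costs $\Theta(\eta^3\log\eta)$. These statements are asymptotic, and our constants are far too large to imply a gain at present system sizes. They concern entrywise error, not the error of sums of many entries.

Second, the upper bounds in Theorems 1 and 2 use only that there are *at most* $\eta$ particles. Setting $\eta=N$ gives $O_{k,\varepsilon}(N^j\log N)$ for arbitrary $N$-mode states. This improves on Refs. [2–4] whenever $\varepsilon>4^{-k}$.

Third, we can assess the scaling $k\binom\eta k/\varepsilon^2$ proposed in Ref. [1]. Suppose a single-copy measurement gives unbiased estimators of all entries with variance at most $V$ in every state. Median-of-means estimation [12] then gives $T_k\le C(1+V/\varepsilon^2)\ln\binom Nk$. Letting $\varepsilon\to0$ in Theorem 3(c), the optimal variance satisfies
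$$\frac c{\sqrt k}\binom\eta k\le V_{\rm opt}\le4\binom\eta k\qquad(\eta\ge\max\{2k,32\},\ N\ge2k\eta).$$
So the binomial coefficient is correct for the variance, but the extra factor $k$ is absent. For simultaneous estimation at fixed $\varepsilon$ and $k=\lfloor\eta/2\rfloor$, Theorem 2 shows that the proposed scaling is exponentially too large.

## V. Conclusion and Outlook

The single-copy cost of fermionic correlations is governed by the smaller of their order and $\log_4(1/\varepsilon)$. At high accuracy, orbital-rotation shadows are nearly optimal. Above the threshold $4^{-k}$, a short round of occupation measurements lowers the exponent.

Several gaps remain. The logarithm in Theorem 1 is undetermined at $\varepsilon=4^{-j}$. The upper and lower exponents for $T_{\rm all}$ differ by a factor of about two, and the classical processing in Theorem 2 is inefficient. The factor $\sqrt k$ in Theorem 3(c) would disappear if Slater determinants maximize the Hilbert–Schmidt norm of $D^{(k)}$, as conjectured by Carlen, Lieb and Reuvers (see [13,15]).

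---

# Supplementary Material

## S1. Preliminary

Let $\mu(x)=\langle x|\rho|x\rangle$ be the occupation distribution, and $\mu_V$ its marginal on a set $V$ of modes. Write $n_J=\prod_{v\in J}a_v^\dagger a_v$. Entropies are in nats.

The *move* of the entry $(p,q)$ is $\sigma=(P,Q)=(p\setminus q,\,q\setminus p)$, and its support is $S=P\cup Q$. With $J=p\cap q$ and a known sign,
$$a_p^\dagger a_q=\pm\,a_P^\dagger a_Q\,n_J.\tag{S1}$$
For $S\ne\emptyset$, let $\pi\in\{0,1\}^S$ equal $1$ on $Q$ and $0$ on $P$, and let $\bar\pi$ be its complement. For a distribution $\nu$ on the occupations of a set $V\supseteq S$, define
$$B_\sigma(\nu)=\sum_{z\in\{0,1\}^{V\setminus S}}\sqrt{\nu(\pi,z)\,\nu(\bar\pi,z)}.$$

**Lemma S1.** *If $S\neq\emptyset$ and $V\supseteq S$, then $|D^p_q|\le B_\sigma(\mu_V)$. Moreover, $|B_\sigma(\nu)-B_\sigma(\nu')|\le\|\sqrt\nu-\sqrt{\nu'}\|_2$.*

*Proof.* The operator (S1) sends $|\pi,z\rangle$ to $\pm|\bar\pi,z\rangle$ or to zero, and annihilates all other basis vectors. Since $|\rho_{xy}|\le\sqrt{\mu(x)\mu(y)}$, the first claim holds for $V=[N]$. By Cauchy–Schwarz, passing to a marginal can only increase $B_\sigma$.

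For the second claim, $B_\sigma(\nu)=\langle\sqrt\nu,F\sqrt\nu\rangle$, where $F=\frac12(|\pi\rangle\langle\bar\pi|+|\bar\pi\rangle\langle\pi|)\otimes1$ has norm $1/2$. The difference equals $\langle\sqrt\nu-\sqrt{\nu'},F(\sqrt\nu+\sqrt{\nu'})\rangle$. ∎

**Lemma S2 (Screening).** *Let $1\le d\le\eta$. From $O(\varepsilon^{-2}\ln(\binom\eta d/\varepsilon))$ occupation measurements one obtains a list of at most $2\binom\eta d/\varepsilon^2$ sets of size $d$ with the following property. With probability at least $0.9$, $|D^p_q|<\varepsilon$ whenever $p$ or $q$ contains an unlisted $d$-set.*

*Proof.* List the $d$-sets that are fully occupied in at least a fraction $\varepsilon^2/2$ of the samples. Each sample contains at most $\binom\eta d$ occupied $d$-sets, which bounds the length of the list.

At most $\binom\eta d/\varepsilon^2$ sets have occupation probability at least $\varepsilon^2$. With $n$ samples, each of them is missed with probability at most $e^{-n\varepsilon^2/8}$ by the Chernoff bound. A union bound and the inequality $|D^p_q|^2\le D^p_pD^q_q$ finish the proof. ∎

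For $d=1$ we call the list $A$, so $|A|\le2\eta/\varepsilon^2$. In Secs. S2 and S3, entries involving a mode outside $A$ are estimated by zero.

## S2. Upper bound at fixed accuracy

Conditioning on a few variables is known to make *typical* small sets of variables nearly independent [16]. We need a statement about every small set. Its proof, which also draws on the neighborhood selection idea of Ref. [17], is in Sec. S6.

**Lemma S3 (Block structure).** *For each integer $s\ge1$ and each $\theta>0$ there are constants $w$ and $\Delta$ with the following property. For every distribution on $\{0,1\}^A$ there is a graph $G$ on $A$ of maximum degree at most $\Delta$ such that each nonempty $S\subseteq A$ with $|S|\le s$ admits $R\subseteq A\setminus S$, $|R|\le w$, satisfying*
$$\sum_{i=1}^bH(x_{S_i}|x_R)-H(x_S|x_R)\le\theta.\tag{S2}$$
*Here $S_1,\dots,S_b$ are the connected components of the induced graph $G[S]$.*

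*Proof of the upper bound in Theorem 1.* We first discard the entries with many components and then measure the rest.

**Discarding entries.** If $j=k$, let $G$ have no edges and discard nothing.

If $j<k$, then $4^{-j-1}<\varepsilon$. Choose $\theta>0$ with $4^{-j-1}+2\sqrt\theta\le\varepsilon$, and take $w,\Delta$ from Lemma S3 with $s=2k$. Let $\hat\mu$ be the empirical distribution on $A$ of $O_{k,\varepsilon}(\log\eta)$ fresh samples. By Hoeffding's inequality and a union bound, with probability at least $0.9$,
$$\|\sqrt{\hat\mu_V}-\sqrt{\mu_V}\|_2^2\le\|\hat\mu_V-\mu_V\|_1\le\theta\qquad\text{for all }V\subseteq A,\ |V|\le w+2k.$$
Let $G$ be the graph that Lemma S3 assigns to $\hat\mu$.

Consider an entry with nonempty support $S$. Take $R$ from the lemma, and put $V=S\cup R$ and
$$\nu(x_S,x_R)=\hat\mu(x_R)\prod_{i=1}^b\hat\mu(x_{S_i}|x_R).$$
The left side of (S2) equals $\mathrm{KL}(\hat\mu_V\|\nu)$, which is at least $\|\sqrt{\hat\mu_V}-\sqrt\nu\|_2^2$.

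On each $S_i$ the patterns $\pi$ and $\bar\pi$ are distinct, so their conditional probabilities have product at most $1/4$. Hence $B_\sigma(\nu)\le2^{-b}$, and Lemma S1 gives
$$|D^p_q|\le2^{-b}+2\sqrt\theta.$$
We may therefore output zero whenever $b\ge2j+2$.

Since $|S|$ is even, $G[S]$ has an even number of components of odd size. Every remaining entry thus has at most $2j$ odd components. This also holds when $j=k$.

**Measuring the remaining entries.** Write $a_u=(\gamma_{u,0}+i\gamma_{u,1})/2$ and $a_v^\dagger a_v=(1-Z_v)/2$. Then (S1) is a linear combination of monomials
$$\prod_{u\in S}\gamma_{u,\alpha_u}\prod_{v\in J'}Z_v,\qquad J'\subseteq J,\tag{S3}$$
whose coefficients have absolute values summing to one. It suffices to estimate each monomial to error $\varepsilon$. Each is a $\pm1$-valued observable up to a known phase, and there are at most $(4|A|+1)^{2k}$ of them.

For each copy, include every mode of $A$ in a set $U$ independently with probability $1/2$, and choose uniform labels $\alpha_u\in\{0,1\}$. For a component $K$ of $G[U]$, set $\Gamma_K=\prod_{u\in K}\gamma_{u,\alpha_u}$. Pair the odd components uniformly at random, leaving one out if necessary. Up to phases, measure:

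- $Z_v$ for every $v\in A\setminus U$;
- $\Gamma_K$ for every even component $K$;
- $\Gamma_K\Gamma_{K'}$ for every chosen pair of odd components.

These are even monomials on disjoint modes, so they commute.

Fix a monomial (S3). With probability at least $2^{-2k(\Delta+2)}$, the set $U$ contains $S$ with the correct labels, and avoids both $J'$ and all neighbors of $S$ outside $S$. The components of $G[S]$ are then components of $G[U]$. Conditional on this, any fixed pairing of its at most $2j$ odd components occurs with probability at least $(|A|+1)^{-j}$.

In that event, (S3) is a product of measured operators up to a known phase. The settings are chosen independently of the outcomes, so each copy supplies an unbiased sample of the monomial with probability $\Omega_{k,\varepsilon}(\eta^{-j})$.

By the Chernoff and Hoeffding bounds, $O_{k,\varepsilon}(\eta^j\log\eta)$ copies estimate all the monomials with probability at least $0.9$. The three steps together succeed with probability at least $0.7$. ∎

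## S3. Upper bound for all orders

The following inequality, proved in Sec. S6, limits the number of significant moves regardless of their length.

**Lemma S4 (Moment inequality).** *Let $\nu$ be a distribution on $\Omega=\{x\in\{0,1\}^A:|x|\le\eta\}$, and let $r=\lceil\log_2(8\eta)\rceil$. Then $\sum_\sigma B_\sigma(\nu)^r\le2^r$, where the sum runs over all nonempty moves in $A$.*

*Proof of Theorem 2.* Obtain $A$ from Lemma S2, and put $\mathcal L=\eta\ln(1+2\eta/\varepsilon^2)$. Then $|\Omega|\le e^{\mathcal L}$, and there are at most $e^{2\mathcal L}$ entries of all orders inside $A$. We will learn a distribution $\nu$ on $\Omega$ such that
$$B_\sigma(\mu_A)\le B_\sigma(\nu)+\varepsilon/2\qquad\text{for all }\sigma.\tag{S4}$$

**Linear tests.** Let $\nu$ have full support on $\Omega$, and fix $\sigma$. Since $|P|=|Q|$, the configurations $(\pi,z)$ and $(\bar\pi,z)$ lie either both inside or both outside $\Omega$. In the first case, let $t_z$ be $\sqrt{\nu(\bar\pi,z)/\nu(\pi,z)}$ clipped to $[\varepsilon/2,2/\varepsilon]$. Define
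$$\phi_\sigma(\pi,z)=\frac{t_z}2,\qquad\phi_\sigma(\bar\pi,z)=\frac1{2t_z},$$
and $\phi_\sigma=0$ elsewhere. Then $0\le\phi_\sigma\le1/\varepsilon$, and
$$B_\sigma(\mu_A)\le\mathbb E_{\mu_A}\phi_\sigma,\qquad\mathbb E_\nu\phi_\sigma\le B_\sigma(\nu)+\varepsilon/4.\tag{S5}$$
The first inequality is the AM–GM inequality. For the second, consider a pair of configurations with $\nu$-probabilities $\nu_1\ge\nu_2$. It contributes $\sqrt{\nu_1\nu_2}$ if there is no clipping. Otherwise it contributes $\varepsilon\nu_1/4+\nu_2/\varepsilon\le\varepsilon\nu_1/4+\frac12\sqrt{\nu_1\nu_2}$.

**Learning $\nu$.** We use multiplicative weights [18], starting from the uniform distribution on $\Omega$. In each round, use fresh occupation samples to estimate every $\mathbb E_{\mu_A}\phi_\sigma$ to error $\varepsilon/16$, with $\phi_\sigma$ defined by the current $\nu$. If some estimate exceeds $\mathbb E_\nu\phi_\sigma+\varepsilon/8$, replace $\nu$ by $\nu'\propto\nu e^{\lambda\phi_\sigma}$ with $\lambda=\varepsilon^3/4$. Otherwise stop.

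When the estimates are accurate, Hoeffding's lemma gives
$$\mathrm{KL}(\mu_A\|\nu')-\mathrm{KL}(\mu_A\|\nu)\le-\frac{\lambda\varepsilon}{16}+\frac{\lambda^2}{8\varepsilon^2}=-\frac{\varepsilon^4}{128}.$$
The initial divergence is at most $\mathcal L$, so we may cap the number of rounds at $1+128\mathcal L/\varepsilon^4$. With $O(\mathcal L/\varepsilon^4)$ samples per round, all estimates in all rounds are accurate with probability at least $0.9$. On stopping, $\mathbb E_{\mu_A}\phi_\sigma\le\mathbb E_\nu\phi_\sigma+3\varepsilon/16$ for all $\sigma$. Together with (S5), this proves (S4).

**Measuring the significant moves.** Let $\mathcal F=\{\sigma:B_\sigma(\nu)\ge\varepsilon/2\}$. By (S4) and Lemma S1, an off-diagonal entry whose move is outside $\mathcal F$ may be estimated by zero. By Lemma S4,
$$|\mathcal F|\le(4/\varepsilon)^{\log_2(16\eta)}=256\,\varepsilon^{-4}\eta^{2+\log_2(1/\varepsilon)}.$$

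For each $\sigma\in\mathcal F$, measure
$$X_\sigma=a_P^\dagger a_Q+a_Q^\dagger a_P$$
together with all occupations outside $S$. Do the same for $Y_\sigma=-i(a_P^\dagger a_Q-a_Q^\dagger a_P)$. By (S1), these two settings give bounded unbiased estimators of every entry with move $\sigma$, of every order. The occupation basis does the same for the diagonal entries. With $O(\mathcal L/\varepsilon^2)$ copies per setting, all estimates are accurate with probability at least $0.9$.

The total cost is $O(\mathcal L^2\varepsilon^{-8}+\mathcal L\,\varepsilon^{-6}\eta^{2+\log_2(1/\varepsilon)})$. The theorem follows from $\mathcal L=O(\eta^{3/2}\varepsilon^{-1/2})$. ∎

## S4. Variance of $k$-RDM Estimators

We use one result from the Supplementary Material of Ref. [1]. It combines the reduction to occupation-basis inputs, the Rao–Blackwell identity, and the exact norms in the subsection "Pieri reduction and the second-moment bound."

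For $1\le k\le\min\{\eta,N-\eta\}$, the unbiased orbital-rotation estimator satisfies, in every $\eta$-particle state,
$$\mathbb E|\widehat D^p_q|^2\le\binom\eta k\max_{x}\sum_{i=0}^k\binom ki^{-1}\sum_{\substack{I\subseteq x\cap p\\|I|=i}}\frac{\eta+1}{\eta-h_I+1}\,\frac{\binom{k-h_I}i}{\binom{\eta-h_I}i}.$$
Here $x$ ranges over the $\eta$-subsets of $[N]$, and $h_I=|q\cap(x\setminus I)|$.

*Proof of Theorem 3(a).* The final estimate in Ref. [1] does not use the decay of the last ratio in $i$. For $2k\le\eta$ this ratio is at most $(k/\eta)^i\le2^{-i}$, and the factor before it is at most $2$. The inner sum has at most $\binom ki$ terms. Hence $\mathbb E|\widehat D^p_q|^2\le4\binom\eta k$.

Median-of-means estimation [12] now learns any $M$ entries from $O(\binom\eta k\varepsilon^{-2}\ln(2M))$ copies. If $\binom Nk\le\binom\eta k/\varepsilon$, estimate all entries. Otherwise first apply Lemma S2 with $d=k$, which leaves $M\le4\binom\eta k^2/\varepsilon^4$ entries. ∎

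## S5. Lower bound

### 1. The core techniques

As in Refs. [1,19], we perturb a maximally mixed state and bound the information in one measurement by a Hilbert–Schmidt norm. The earlier estimates [14,15] have the form $C_k\eta^k$. We need the following explicit version, proved in Sec. S6.

**Lemma S5.** *For every $\eta$-particle state and $1\le j\le\eta$,*
$$\|D^{(j)}\|_{\rm HS}^2\le K_j:=\sqrt{8j}\binom\eta j.$$

To obtain a logarithm against adaptive protocols, we plant many perturbations at once. Logarithmic factors in many-observable lower bounds are also studied in Ref. [20]. The version below needs only the signs of the planted entries, which lets it reach the thresholds $4^{-j}$.

**Lemma S6.** *Let $L\ge64$. Let $\sigma_l=(P_l,Q_l)$, $l\in[L]$, be random moves with $|P_l|=|Q_l|=j$. Let $\xi_l$ be independent uniform signs, independent of the moves. For $I\subseteq[L]$, let $\rho_I$ be a state determined by $(\sigma_l,\xi_l)_{l\in I}$ in which $\xi_l\operatorname{Re}D^{P_l}_{Q_l}>\varepsilon$ for all $l\in I$.*

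*Suppose that for each $l$, each value of the other moves and signs, and each POVM $\mathsf M$, the outcome distributions satisfy*
$$\mathbb E_{\sigma_l,\xi_l}\,\mathrm{KL}\big(\mathsf M(\rho_{[L]\setminus l})\,\big\|\,\mathsf M(\rho_{[L]})\big)\le\kappa,$$
*where the expectation is conditional on those values. Then $T_j\ge(\ln L)/(6\kappa)$.*

*Proof.* Consider a successful protocol with $T$ copies. Guess $\xi_l$ as the sign of the real part of the corresponding estimate. Let $E_l$ be the event that the $l$-th guess is wrong and all others are right. Let $\mathbb Q$ and $\mathbb P_l$ be the joint laws of the moves, signs and measurement record for inputs $\rho_{[L]}$ and $\rho_{[L]\setminus l}$, respectively.

The events $E_l$ are disjoint, so $\mathbb Q(E_l)\le1/L$ for some $l$. Under $\mathbb P_l$, the other guesses are all right with probability at least $2/3$, and $\xi_l$ is independent of everything else. Hence $\mathbb P_l(E_l)\ge1/3$. Data processing gives
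$$\mathrm{KL}(\mathbb P_l\|\mathbb Q)\ge\tfrac13\ln L-\ln2\ge\tfrac16\ln L.$$

Under $\mathbb P_l$, given the other moves and signs, the POVM chosen at each step is independent of $(\sigma_l,\xi_l)$. The chain rule therefore gives $\mathrm{KL}(\mathbb P_l\|\mathbb Q)\le T\kappa$. ∎

Let $\tau$ be the maximally mixed $\eta$-particle state on $m$ modes, where $2\eta\le m\le N$. We compress all POVM elements to its support. Let $\mathcal M$ be the set of ordered pairs of disjoint $j$-subsets of $[m]$. For $\sigma=(P,Q)\in\mathcal M$,
$$\beta:=\operatorname{tr}[\tau X_\sigma a_P^\dagger a_Q]=\frac{\binom\eta j\binom{m-\eta}j}{|\mathcal M|},\qquad|\mathcal M|=\binom mj\binom{m-j}j.\tag{S6}$$
Indeed, $\beta$ is the probability that $Q$ is full and $P$ is empty. By Lemma S5, every $\eta$-particle state $\omega$ satisfies
$$\sum_{\sigma\in\mathcal M}(\operatorname{tr}\omega X_\sigma)^2\le4K_j.\tag{S7}$$

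### 2. Disjoint perturbations

Let $L=\lfloor m/4j\rfloor\ge64$. Choose $L$ moves from $\mathcal M$ uniformly, subject to having disjoint supports. For $0<a<1$, set
$$\rho_I=\tau\prod_{l\in I}(1+a\xi_lX_{\sigma_l}).$$
The factors commute and are positive. Every nonempty product of the $X_{\sigma_l}$ has zero diagonal. Thus $\rho_I$ is a state, and $D^{P_l}_{Q_l}=a\beta\xi_l$ for $l\in I$.

Put $\rho'=\rho_{[L]\setminus l}$. It commutes with $X_{\sigma_l}$. For a POVM element $E$, the ratio of the outcome probabilities under $\rho_{[L]}$ and $\rho'$ is therefore $1+a\xi_lu$, where
$$u=\operatorname{tr}\omega X_{\sigma_l},\qquad\omega=\frac{\sqrt{\rho'}E\sqrt{\rho'}}{\operatorname{tr}\rho'E}.$$
The state $\omega$ does not depend on $(\sigma_l,\xi_l)$. Averaging over the sign and using convexity in $u^2\in[0,1]$,
$$\mathbb E_{\xi_l}[-\ln(1+a\xi_lu)]=-\tfrac12\ln(1-a^2u^2)\le\tfrac12u^2\ln\frac1{1-a^2}.$$

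At least $m/2$ modes are unused by the other moves. So $\sigma_l$ is conditionally uniform over at least $(m/4j)^{2j}$ moves, and (S7) gives $\mathbb Eu^2\le4K_j(4j/m)^{2j}$. By Lemma S6,
$$a\beta>\varepsilon\quad\Longrightarrow\quad T_j=\Omega_j\!\left(\frac{m^{2j}\ln m}{\eta^j\ln\frac1{1-a^2}}\right).\tag{S8}$$

*Proof of the lower bound in Theorem 1.* Suppose first that $j\ge1$, and put $\eta'=\eta-k+j$. Adjoin $k-j$ filled modes and include them in both $p$ and $q$. This shows that $T_k(N,\eta,\varepsilon)\ge T_j(2\eta',\eta',\varepsilon)$. For $\eta'$ particles on $m=2\eta'$ modes,
$$\beta=4^{-j}\prod_{i=0}^{j-1}\frac{2(\eta'-i)}{2(\eta'-i)-1}\ge4^{-j}\frac{2\eta'}{2\eta'-1}.$$
If $\varepsilon<4^{-j}$, take $a=4^j\varepsilon$ in (S8) to obtain $\Omega_{k,\varepsilon}(\eta^j\log\eta)$. If $\varepsilon=4^{-j}$, take $a=1-1/(4\eta')$. Then $a\beta>\varepsilon$ and $\ln\frac1{1-a^2}\le\ln(4\eta')$, which gives $\Omega_k(\eta^j)$.

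For $j=0$, fix $\varepsilon'\in(\varepsilon,1/2)$ and reduce in the same way to order one, with $\eta'=\eta-k+1$. Place one particle independently in each of $\eta'$ pairs of modes. In pair $l$, it occupies the first mode with probability $\frac12+\xi_l\varepsilon'$.

These states are diagonal, so any measurement can be simulated from occupation samples. A successful protocol recovers every sign. Given $T$ samples, the signs are independent, and the best guess of each is wrong with probability at least $\frac12(\frac12-\varepsilon')^T$. Thus $[1-\frac12(\frac12-\varepsilon')^T]^{\eta'}\ge2/3$, so $T=\Omega_{k,\varepsilon}(\log\eta)$. ∎

*Proof of Theorem 3(b).* The upper bound follows from part (a). For the lower bound, take $j=k$ and
$$m=\min\{N,\lfloor\tfrac\eta2(2\varepsilon)^{-1/k}\rfloor\}\ge2\eta.$$
For $\eta\ge8k^2$, (S6) gives
$$\beta\ge\Big(1-\frac k\eta\Big)^{2k}\Big(\frac\eta{2m}\Big)^k\ge\frac34\Big(\frac\eta{2m}\Big)^k\ge\frac32\varepsilon.$$
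Choose $a=9\varepsilon/(8\beta)\le3/4$, so that $\ln\frac1{1-a^2}\le3a^2$. Then (S8) gives $T_k=\Omega_k(\eta^k\varepsilon^{-2}\ln m)$. Finally, $\ln m=\Omega_k(\ln\min\{N,\eta/\varepsilon\})$. ∎

### 3. Overlapping perturbations

*Proof of Theorem 3(c).* Take $j=k$ and $2k\eta\le m\le N$. A random $k$-subset of $[m]$ meets a fixed $\eta$-set with probability at most $1/2$, so $\binom{m-\eta}k\ge\frac12\binom mk$. By (S6),
$$\beta\ge\frac12\binom\eta k\Big/\binom mk,\qquad\beta^2|\mathcal M|\ge\frac14\binom\eta k^2.$$

Put $a=2\varepsilon/\beta$, and suppose that $64\le L\le\binom mk$ and $aL\le1/2$. Choose $L$ moves uniformly, subject to no two being equal or reverses of each other. Set
$$\rho_I=\tau\Big(1+a\sum_{l\in I}\xi_lX_{\sigma_l}\Big).$$
This is a state with $D^{P_l}_{Q_l}=2\varepsilon\xi_l$ for $l\in I$.

For a POVM element $E$, let $u=\operatorname{tr}[EX_{\sigma_l}]/\operatorname{tr}E$. The probability of this outcome under $\rho_{[L]\setminus l}$ is $v\operatorname{tr}[\tau E]$ for some $v\ge1/2$, and the likelihood ratio is $1+a\xi_lu/v$. After averaging over $\xi_l$, the outcome contributes
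$$-\frac v2\operatorname{tr}[\tau E]\ln\Big(1-\frac{a^2u^2}{v^2}\Big)\le2a^2u^2\operatorname{tr}[\tau E]$$
to the divergence. The move $\sigma_l$ is conditionally uniform over at least $|\mathcal M|/2$ values. By (S7), we may take
$$\kappa=\frac{16a^2K_k}{|\mathcal M|}\le\frac{256\sqrt{8k}\,\varepsilon^2}{\binom\eta k}.$$
Lemma S6 now gives $T_k\ge c\,k^{-1/2}\binom\eta k\varepsilon^{-2}\ln L$.

For the first claim, let $m\le N$ be the largest integer with $8\varepsilon\binom mk^2\le1$, and let $L=\binom mk$. Then $m\ge2k\eta$, $L\ge64$ and $aL\le4\varepsilon L^2\le1/2$. If $m=N$, then $\ln L\ge\Lambda$. Otherwise $1/\varepsilon<8\binom{m+1}k^2\le32L^2$, so $\binom\eta k/\varepsilon\le L^4$ and $\ln L\ge\Lambda/4$.

For the second claim, take $m=2k\eta$ and $L=64$. Then $\beta\ge\frac12(2ek)^{-k}$, so $aL\le1/2$. ∎

## S6. Technical lemmas

### 1. Proof of Lemma S3

**The graph.** Put $M=\lceil s^3/\theta\rceil$, $w_t=(2s)^t$ and $w=w_M$. For $K\subseteq A$ with $1\le|K|\le s$, and for $0\le t\le M$, define
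$$h_t(K)=\min\{H(x_K|x_R):R\subseteq A\setminus K,\ |R|\le w_t\}.$$
Fix a minimizer $R_t(K)$, and let $W(K)=\bigcup_{t<M}R_t(K)$. This set is disjoint from $K$ and has at most $Mw$ elements.

Starting from $\mathcal N_0(u)=\{u\}$, define
$$\mathcal N_{i+1}(u)=\mathcal N_i(u)\cup\bigcup_{K\subseteq\mathcal N_i(u),\ 1\le|K|\le s}W(K).$$
The size of $\mathcal N_s(u)$ is bounded by a constant $\Delta$ depending only on $s$ and $\theta$. Join distinct modes $u,v$ in $G$ when $v\in\mathcal N_s(u)$ and $u\in\mathcal N_s(v)$. The maximum degree is at most $\Delta$.

**Cuts of $S$.** Fix $S$ and $u\in S$. Start from $K=\{u\}$ and repeatedly replace $K$ by $K\cup(W(K)\cap S)$. After fewer than $s$ steps this stops at a set $K_u$ with
$$u\in K_u\subseteq S\cap\mathcal N_s(u),\qquad W(K_u)\cap S=\emptyset.$$

**A common conditioning set.** Each $h_t(K_u)$ is nonincreasing in $t$, and $\sum_{u\in S}h_t(K_u)\in[0,s^2]$. Hence there is a $t<M$ with $h_t(K_u)-h_{t+1}(K_u)\le s^2/M$ for all $u\in S$.

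Let $R=\bigcup_{u\in S}R_t(K_u)$. It is disjoint from $S$, and $|R\cup S|\le sw_t+s\le w_{t+1}\le w$. For each $u\in S$,
$$\begin{aligned}I(x_{K_u}:x_{S\setminus K_u}|x_R)&=H(x_{K_u}|x_R)-H(x_{K_u}|x_{(R\cup S)\setminus K_u})\\&\le h_t(K_u)-h_{t+1}(K_u)\le s^2/M.\end{aligned}$$

**Refinement.** Starting from the partition $\{S\}$, split its parts successively by the sets $K_u$. Splitting a part $Y$ increases the sum of the conditional entropies of the parts by
$$I(x_{Y\cap K_u}:x_{Y\setminus K_u}|x_R)\le s^2/M.$$
There are fewer than $s$ splits. So the final partition satisfies
$$\sum_YH(x_Y|x_R)-H(x_S|x_R)\le\theta.$$

If distinct $u,v$ lie in the same final part, then $v\in K_u$ and $u\in K_v$, so they are adjacent in $G$. Each component of $G[S]$ is therefore a union of final parts. Subadditivity of entropy gives (S2). ∎

### 2. Proof of Lemma S4

We prove a one-mode inequality and tensorize it, as in the proof of hypercontractivity [21]. Put $\delta=2^{2-r}\le1/(2\eta)$ and $y=\sqrt{1-\delta}$.

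**One mode.** We claim that unit vectors $(f_0,f_1)$ and $(g_0,g_1)$ with nonnegative entries satisfy
$$(f_0g_0+y^2f_1g_1)^r+(yf_1g_0)^r+(yf_0g_1)^r\le1.\tag{S9}$$
Let $u=f_1g_0$ and $v=f_0g_1$. Then $u+v\le1$ and $(f_0g_0+f_1g_1)^2=1-(u-v)^2$. Since $r\ge2$, the first term of (S9) is at most
$$(f_0g_0+(1-\delta)f_1g_1)^2\le1-(u-v)^2-2\delta uv.$$

For $|z|\le1$, the binomial expansion gives
$$\Big(\frac{1+z}2\Big)^r+\Big(\frac{1-z}2\Big)^r\le z^2+2^{1-r}(1-z^2).$$
Substitute $z=(u-v)/(u+v)$, the case $u=v=0$ being trivial, and use $(u+v)^r\le(u+v)^2$. This yields $u^r+v^r\le(u-v)^2+2\delta uv$. Adding the two estimates proves (S9).

**Many modes.** For any pair $\sigma=(P,Q)$ of disjoint subsets of $A$, let $E_\sigma$ be the tensor product with factor $y|1\rangle\langle0|$ on $P$, factor $y|0\rangle\langle1|$ on $Q$, and factor $\operatorname{diag}(1,y^2)$ elsewhere. We show by induction on $|A|$ that
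$$\sum_\sigma|\langle f,E_\sigma g\rangle|^r\le\|f\|_2^r\|g\|_2^r.$$
The case $A=\emptyset$ is trivial. Otherwise split $f=(f^0,f^1)$ and $g=(g^0,g^1)$ according to the first mode.

By Minkowski's inequality and the induction hypothesis, the pairs $\sigma$ that avoid this mode contribute at most $(\|f^0\|\|g^0\|+y^2\|f^1\|\|g^1\|)^r$. The other pairs contribute at most $(y\|f^1\|\|g^0\|)^r+(y\|f^0\|\|g^1\|)^r$. Inequality (S9) completes the induction.

Now take $f=g=\sqrt\nu$. A nonzero matrix element of $E_\sigma$ between $x,x'\in\Omega$ equals $y^{|x|+|x'|}\ge(1-\delta)^\eta\ge1/2$. Hence $\langle f,E_\sigma f\rangle\ge B_\sigma(\nu)/2$, which proves the lemma. ∎

### 3. Proof of Lemma S5

We mix two copies of the state on a beam splitter. Invariance under this operation is a known property of Gaussian states and Slater determinants [22]. We use only that it preserves the norm. The resulting inequality (S10) has an analogue for weight enumerators of self-dual codes [23].

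By convexity, we may assume that the state is a unit antisymmetric tensor $\psi\in(\mathbb C^N)^{\otimes\eta}$. Let $\rho_\ell$ be its trace-one reduced state on $\ell$ tensor factors. Then $\|D^{(\ell)}\|_{\rm HS}^2=\binom\eta\ell^2\operatorname{tr}\rho_\ell^2$.

For an orthonormal basis $(e,e')$ of $\mathbb C^2$, define
$$\Psi_{e,e'}=\binom{2\eta}\eta^{1/2}\mathsf A\big[(\psi\otimes e^{\otimes\eta})\otimes(\psi\otimes e'^{\otimes\eta})\big],$$
where $\mathsf A$ is the antisymmetric projector on $(\mathbb C^N\otimes\mathbb C^2)^{\otimes2\eta}$. For $\lambda\in[0,1]$, put
$$g=\sqrt{1-\lambda}\,e+\sqrt\lambda\,e',\qquad g'=-\sqrt\lambda\,e+\sqrt{1-\lambda}\,e'.$$

Expand $\langle\Psi_{e,e'},\Psi_{g,g'}\rangle$ as $(\eta!)^{-2}$ times a signed sum over permutations. Both halves are antisymmetric, so a term depends only on the number $\ell$ of particles exchanged between the halves. There are $(\eta!)^2\binom\eta\ell^2$ permutations with a given $\ell$.

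A product of $\ell$ disjoint transpositions across the halves has sign $(-1)^\ell$. Its factor from $\mathbb C^N$ is $\operatorname{tr}\rho_\ell^2$, and its factor from $\mathbb C^2$ is $(1-\lambda)^{\eta-\ell}(-\lambda)^\ell$. The signs cancel, giving
$$\langle\Psi_{e,e'},\Psi_{g,g'}\rangle=\sum_{\ell=0}^\eta\lambda^\ell(1-\lambda)^{\eta-\ell}\|D^{(\ell)}\|_{\rm HS}^2.$$

Setting $\lambda=0$ shows that $\Psi_{e,e'}$ is a unit vector for every orthonormal basis. By Cauchy–Schwarz,
$$\sum_{\ell=0}^\eta\lambda^\ell(1-\lambda)^{\eta-\ell}\|D^{(\ell)}\|_{\rm HS}^2\le1.\tag{S10}$$
Keep only the term $\ell=j$ and take $\lambda=j/\eta$. The standard Stirling estimate $\binom\eta j\lambda^j(1-\lambda)^{\eta-j}\ge1/\sqrt{8j}$ completes the proof. ∎
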